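# Intrinsic Flat Limits of Surfaces of Fixed Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which precompact integral current spaces are intrinsic flat limits of closed oriented Riemannian surfaces of a given genus. No bound on curvature, area or diameter is assumed. We also show that neither cancellation nor higher weight can occur while the genus stays bounded.

## 1 Introduction

By Wenger's compactness theorem [Wen11], closed oriented Riemannian $n$-manifolds of bounded volume and diameter subconverge in the intrinsic flat distance of Sormani and Wenger [SW11]. The limit can differ greatly from the manifolds. If two round spheres are joined by more and more small tunnels, the Gromov-Hausdorff limit is a single sphere. Depending on how the tunnels are attached, the intrinsic flat limit is either zero, which is called *cancellation*, or a sphere of weight two (cf. [SW11, Examples A.19, A.20]). Basilio, Kazaras and Sormani [BKS20] obtained as a limit the sphere with its chordal metric, which contains no geodesics.

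All three constructions work for surfaces, but the genus tends to infinity. Which limits remain if the genus is fixed?

We answer this question for precompact limits. Throughout, surfaces are closed and connected, and Riemannian surfaces are smooth and oriented. A *length surface* is a surface with a compatible length metric. A *cycle* is a 2-dimensional integral current without boundary. Our first result does not need precompactness:

**Theorem 1.1.** Every intrinsic flat limit of Riemannian surfaces of bounded genus has weight one almost everywhere.

The classification needs some terminology. A *maximal cyclic subset* of a Peano space is a non-degenerate subset which is maximal with the property that any two of its points lie on a Jordan curve in it. Following Dott [Dot22], a *generalized cactoid* is a Peano space whose maximal cyclic subsets are surfaces, all but finitely many of them spheres.

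**Definition.**

1) A *pinched cactoid of genus at most $g$* is a metric quotient $\pi\colon C\to Y$ obtained by identifying $k$ pairs of points. Here $C$ is a geodesic generalized cactoid, its maximal cyclic subsets $S_i$ are orientable, and $k+\sum_i\operatorname{genus}(S_i)\le g$.
2) A cycle $T$ in an oriented length surface $S$ is *fundamental* if $\Psi_\#T=\deg(\Psi)[\![\mathbb S^2]\!]$ for every Lipschitz map $\Psi\colon S\to\mathbb S^2$.
3) A *fundamental cycle of $Y$* is a sum $\sum_i\pi_\#T_i$, where each $T_i$ is fundamental for some orientation of $S_i$ and $\sum_i\mathbf M(T_i)<\infty$.

We will see that $T_i$ is unique up to sign.

**Main Theorem.** Let $g\ge0$. For a non-zero precompact 2-dimensional integral current space $(X,d,T)$, the following are equivalent:

1) $(X,d,T)$ is an intrinsic flat limit of Riemannian surfaces of genus $g$.
2) $X$ embeds isometrically into a pinched cactoid $Y$ of genus at most $g$ so that $T$ becomes a fundamental cycle of $Y$.

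In this case the surfaces can be chosen to have area at most $11\,\mathbf M(T)$ and to converge to $Y$ in the Gromov-Hausdorff sense.

In particular the chordal sphere is not a limit of surfaces of bounded genus. A sequence as in 1) need not have a Gromov-Hausdorff limit. If it has one, no surface of that limit is lost:

**Theorem 1.2.** Suppose that Riemannian surfaces of genus $g$ converge to a compact space $Y$ in the Gromov-Hausdorff sense and to $(X,d,T)$, possibly zero, in the intrinsic flat sense. Then $X$ embeds isometrically into the pinched cactoid $Y$ so that $T$ becomes a fundamental cycle. The support of $T$ is the closure of $\bigcup_i\pi(S_i)$.

That $Y$ is a pinched cactoid is Dott's theorem [Dot22], which we use. Cancellation was previously excluded under linear local contractibility or non-collapsed lower Ricci curvature bounds, by Sormani and Wenger [SW10] and Matveev and Portegies [MP17]. The latter authors also proved weight one in their setting. Ivanov [Iva98] showed that area is lower semicontinuous when surfaces of bounded genus converge to a Riemannian surface. He also constructed Riemannian 3-spheres with volume tending to zero whose Gromov-Hausdorff limit is a Riemannian 3-sphere. So the analogue of Theorem 1.2 fails in dimension three.

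For length surfaces of finite Hausdorff measure, fundamental cycles were constructed by Basso, Marti and Wenger [BMW23], and approximations of controlled area by Ntalampekos and Romney [NR23]. Marti and Soultanis [MS24] relate these two properties for metric manifolds of finite Hausdorff measure. We make no assumption on the Hausdorff measure, and so we obtain an exact criterion:

**Corollary 1.3.** A compact metric space is a Gromov-Hausdorff limit of Riemannian surfaces of genus $g$ and bounded area if and only if it is a pinched cactoid of genus at most $g$ which has a fundamental cycle.

Section 2 collects the tools, and Section 3 describes all cycles in a pinched cactoid. Section 4 proves Theorems 1.1 and 1.2 and the implication from 1) to 2). Section 5 constructs the approximating surfaces and ends with the proof of Corollary 1.3.

## 2 Preliminaries

### 2.1 Intrinsic Flat Convergence

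We use the currents of Ambrosio and Kirchheim [AK00], with mass $\mathbf M(T)$ and mass measure $\|T\|$. The number $T(f,\varphi,\psi)$ is defined for bounded Borel $f$ and Lipschitz $\varphi,\psi$. It is continuous under pointwise convergence of $\varphi,\psi$ with bounded Lipschitz constants. It vanishes if $\{f\ne0\}$ is covered by a Borel set on which $\varphi$ is constant and one on which $\psi$ is constant (cf. [AK00, Theorem 3.5]). We call these properties *continuity* and *locality*.

An integral current space $(X,d,T)$ consists of an integral current $T$ in the completion of $X$ such that $X$ is the set of points of positive lower density. The current is a countable sum of disjoint bi-Lipschitz pieces with integer multiplicity. The absolute value of this multiplicity is the *weight*. The flat distance of two integral currents $T,T'$ is the infimum of $\mathbf M(A)+\mathbf M(B)$ over integral currents with $T-T'=A+\partial B$. The intrinsic flat distance is its infimum over all isometric embeddings into a common complete space.

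**Proposition 2.1.** Let $M_j$ be Riemannian surfaces.

1) If they converge to $(X,d,T)$ in the intrinsic flat sense, then all these spaces embed isometrically into a complete separable space in which $[\![M_j]\!]\to T$ in the flat distance (cf. [SW11, Theorems 4.2, 4.3]).
2) Suppose that they have bounded area, are isometrically embedded in a separable Banach space, and Hausdorff converge to a compact set $Y$. Then a subsequence of $[\![M_j]\!]$ converges in the flat distance to a cycle in $Y$ (cf. [AK00, Theorems 5.2, 8.5], [Wen07, Theorem 1.4]).

Any Gromov-Hausdorff convergent sequence can be embedded as in 2), compatibly with a given choice of almost isometries.

### 2.2 Generalized Cactoids

Let $C$ be a geodesic generalized cactoid. We use the following facts of cyclic element theory (cf. [Why42, Chapter IV]). There are countably many $S_i$, and two of them share at most one point. Every Jordan curve lies in some $S_i$. Every component of $C\setminus S_i$ has exactly one boundary point.

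It follows that $S_i$ contains all geodesics between its points. Sending each component of $C\setminus S_i$ to its boundary point defines a 1-Lipschitz retraction $r_i\colon C\to S_i$, which is constant on every $S_m$ with $m\ne i$.

For a pinched cactoid $\pi\colon C\to Y$ we write $P\subset C$ for the finite set of identified points. Then $\pi$ is a bijective local isometry from $C\setminus P$ to $Y\setminus\pi(P)$. A Lipschitz map on $C$ which is constant on $P$ descends to a Lipschitz map on $Y$.

**Theorem 2.2** (cf. [Dot22, Theorem 4.6]). A compact Gromov-Hausdorff limit of orientable length surfaces of genus at most $g$ is a pinched cactoid of genus at most $g$.

### 2.3 Jordan Curves in Cycles

**Lemma 2.3.** Let $T$ be a cycle and $E$ a Borel set with $\|T\|(E)>0$. Then $\operatorname{spt}T$ contains infinitely many pairwise disjoint rectifiable Jordan curves $J$ with $\mathcal H^1(J\cap E)>0$.

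*Proof.* Choose a Lipschitz function $f$ with $\|T\llcorner df\|(E)>0$. Almost every slice $L_t=\langle T,f,t\rangle$ is an integral 1-current without boundary, supported in $\operatorname{spt}T\cap\{f=t\}$. Moreover $\int\|L_t\|(E)\,dt=\|T\llcorner df\|(E)$ (cf. [AK00, Theorems 5.6, 5.7]).

By [BDP22, Theorem 5.3], an integral 1-current without boundary is a countable sum of rectifiable Jordan curves whose lengths add up to its mass. Hence each of the infinitely many slices with $\|L_t\|(E)>0$ supplies a curve. ∎

### 2.4 Local Degrees

Let $Y$ be a complete length space. A *patch* is a Lipschitz map $\Phi\colon U\to D$, from an open set $U\subset Y$ to an open disc or square $D\subset\mathbb R^2$, such that preimages of compact sets are closed in $Y$. For example, a Lipschitz map $\Phi\colon Y\to\mathbb R^2$ restricts to a patch on every relatively open and closed subset of $\Phi^{-1}(D)$.

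Let $\kappa$ be a Lipschitz map on $D$ which is constant outside a compact subset. Extend $\kappa\circ\Phi$ to $Y$ by that constant. The extension is locally, and hence globally, $\operatorname{Lip}(\kappa)\operatorname{Lip}(\Phi)$-Lipschitz.

Let $T$ be a cycle in $Y$. Testing $\partial T=0$ with such extensions shows that $\Phi_\#(T\llcorner U)$ has no boundary in $D$. By the constancy theorem there is an integer $\deg_T\Phi$ with
$$\Phi_\#(T\llcorner U)=\deg_T\Phi\cdot[\![D]\!].$$
If $\kappa\colon D\to\mathbb S^2$ has degree one, we call the extension $\Psi\colon Y\to\mathbb S^2$ a *collapse* of $\Phi$. By locality,
$$\Psi_\#T=\deg_T\Phi\cdot[\![\mathbb S^2]\!].\tag{2.1}$$
If $Y$ is an oriented surface, then $\Phi$ is proper and its topological degree equals $\deg\Psi$.

**Notation.** The *tent of size $r$* is the planar curve $t\mapsto(t,\max\{0,r-|t|\})$. We write $D_r$ for the open disc of radius $r/4$ around $(0,2r/5)$. Its closure lies strictly between the tent and the first axis. A loop which runs once over the tent and otherwise stays on the first axis has winding number $\pm1$ around $D_r$.

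## 3 Cycles via Maximal Cyclic Subsets

We show that a cycle in a pinched cactoid is determined by one integer for each surface.

### 3.1 Length Surfaces

**Lemma 3.1.** Let $T$ be a cycle in an oriented length surface $S$. There is an integer $n(T)$ such that $\Psi_\#T=n(T)\deg(\Psi)[\![\mathbb S^2]\!]$ for all Lipschitz maps $\Psi\colon S\to\mathbb S^2$. If $n(T)=0$, then $T=0$.

*Proof.* The current $\Psi_\#T$ is an integer multiple of $[\![\mathbb S^2]\!]$. Uniformly close Lipschitz maps are joined by a Lipschitz homotopy, along which this integer is constant by continuity. Since Lipschitz maps are dense among continuous ones, the integer depends only on the homotopy class of $\Psi$. By Hopf's theorem it depends only on $\deg\Psi$. Composing a map of degree one with self-maps of $\mathbb S^2$ gives the formula.

Suppose that $n(T)=0$. Let $\Phi=(\varphi,\psi)\colon S\to\mathbb R^2$ be Lipschitz, and let $V$ be open with $\mathcal H^1(\partial V)<\infty$. For every disc $D$ avoiding the compact null set $\Phi(\partial V)$, the restriction of $\Phi$ to $V\cap\Phi^{-1}(D)$ is a patch. Its $T$-degree is zero by (2.1). As $\Phi_\#(T\llcorner V)$ is given by an integrable function, it vanishes. Thus $T(1_V,\varphi,\psi)=0$.

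Such sets $V$ form a base of the topology, because a small circle in a chart can be approximated by a broken geodesic loop. They are closed under finite unions. Hence the signed measure $B\mapsto T(1_B,\varphi,\psi)$ vanishes on all open sets, and $T=0$. ∎

Applied to a difference, the lemma shows that each orientation has at most one fundamental cycle. A fundamental cycle has full support, since a map of degree one can be constant outside any given disc.

### 3.2 A Decomposition Formula

**Proposition 3.2.** Every cycle $T$ in a pinched cactoid has the form $\sum_i\pi_\#T_i$, where $T_i$ is a cycle in $S_i$ and $\sum_i\mathbf M(T_i)=\mathbf M(T)$.

*Proof.* The measure $\|T\|$ has no atoms. So $T$ lifts along the local isometry $\pi|_{C\setminus P}$ to an integer rectifiable current $T'$ of the same mass.

We claim that $T'(1,f,\varphi)=0$ for all Lipschitz $f,\varphi$. This holds if both functions vanish on $P$, because then they descend to $Y$. In general, compose $\varphi$ with 1-Lipschitz functions which tend to the identity and are constant near each point of $\varphi(P)$. By continuity we may thus assume that $\varphi$ is locally constant near $P$. By locality we may then change $f$ so that it vanishes on a smaller neighborhood of $P$, and finally change $\varphi$ inside that neighborhood so that it vanishes on $P$. This proves the claim, so $T'$ is a cycle.

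Since $r_i$ is locally constant outside $S_i$, the cycle $T_i=(r_i)_\#T'$ equals $T'\llcorner S_i$. Therefore $T'-\sum_iT_i$ is a cycle concentrated on $C\setminus\bigcup_iS_i$. No Jordan curve meets this set, so the difference vanishes by Lemma 2.3. ∎

## 4 The Limit Spaces

In this section $M_j$ are Riemannian surfaces of genus at most $g$, isometrically embedded in a complete separable space $Z$, with $[\![M_j]\!]\to T$ in the flat distance. Then $T$ is a cycle. We put $K=\operatorname{spt}T$.

By lower semicontinuity of mass, every point of $K$ is a limit of points of $M_j$. Choose base points in $M_j$, converging to a point of $K$ if $K\neq\emptyset$. Fix a non-principal ultrafilter $\omega$, and let $W$ be the ultralimit of the pointed spaces $M_j$. This is a complete geodesic space containing $K$ isometrically, so we regard $T$ as a cycle in $W$. The phrase "almost all $j$" refers to $\omega$.

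### 4.1 Loops and Degrees

Uniformly Lipschitz functions on $M_j$ which are bounded at the base points have a limit on $W$. We say that loops $\gamma_j$ in $M_j$ *converge* to a loop $\gamma$ in $W$ if $(\gamma_j(t_j))_j$ represents $\gamma(\lim_\omega t_j)$ for all parameters $t_j$. Their compositions with such functions then converge uniformly along $\omega$.

**Lemma 4.1.**

1) Every Lipschitz function on a compact subset of $W$ is the restriction of a limit of uniformly Lipschitz functions on $M_j$. Every loop in $W$ is a limit of loops in $M_j$.
2) Let $f_j,\varphi_j,\psi_j$ be uniformly Lipschitz functions on $M_j$ with limits $f,\varphi,\psi$, and let the $f_j$ be uniformly bounded. Then
$$\lim_\omega\int_{M_j}f_j\,d\varphi_j\wedge d\psi_j=T(f,\varphi,\psi).$$

*Proof.* 1) Take a dense sequence $x^n=(x^n_j)_j$ in the compact set. There are integers $n(j)$ tending to infinity along $\omega$ such that the distances between $x_j^1,\dots,x_j^{n(j)}$ differ from their limits by at most $1/n(j)$. For an $L$-Lipschitz function $f$ use $\min_{n\le n(j)}\big(f(x^n)+L\,d(x_j^n,\cdot)\big)$. For a loop take $x^n=\gamma(t_n)$ with $(t_n)$ dense in the circle, and join the first $n(j)$ representatives by geodesics in cyclic order.

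2) Extend the functions to $Z$ with the same bounds. By flat convergence, the difference between the integral and $T(f_j,\varphi_j,\psi_j)$ tends to zero. On $K$ the extensions converge pointwise along $\omega$ to $f,\varphi,\psi$. As $K$ is separable, some subsequence realizes these limits together with $\lim_\omega T(f_j,\varphi_j,\psi_j)$. Continuity and dominated convergence give the claim. ∎

The genus bound enters through the next lemma. Its loops may have unbounded length.

**Lemma 4.2.** Let $p$ be a prime, and for each $j$ let $\gamma_j^0,\dots,\gamma_j^{2g}$ be loops in $M_j$. There are integers $a_0,\dots,a_{2g}$, not all divisible by $p$, with the following property.

Let $\Phi_j\colon M_j\to\mathbb R^2$ be uniformly Lipschitz with limit $\Phi$, and let $D$ be an open disc. Suppose that for almost all $j$ the loops $\Phi_j\circ\gamma_j^l$ avoid $D$ and
$$\sum_la_l\operatorname{wind}(\Phi_j\circ\gamma_j^l,D)\not\equiv0\pmod p.$$
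Then $\deg_T(\Phi|_U)\not\equiv0\pmod p$ for some relatively open and closed set $U\subset\Phi^{-1}(D)$. In particular $\Phi(K)$ meets $D$.

*Proof.* The space $H_1(M_j;\mathbb Z/p)$ has dimension at most $2g$. So some non-trivial combination $\sum_la_l\gamma_j^l$ is the boundary of a singular 2-chain $b_j$ modulo $p$. There are finitely many combinations, so one of them works for almost all $j$.

At a point $x$ outside the loops, $b_j$ defines a class $w_j(x)\in H_2(M_j,M_j\setminus\{x\};\mathbb Z/p)=\mathbb Z/p$. The function $w_j$ is locally constant. Hence the sets $U_j^c=\Phi_j^{-1}(D)\cap\{w_j=c\}$ are open and closed in $\Phi_j^{-1}(D)$. For $y\in D$, computing the image of $b_j$ in $H_2(\mathbb R^2,\mathbb R^2\setminus\{y\};\mathbb Z/p)$ gives
$$\sum_{c\in\mathbb Z/p}c\,\deg(\Phi_j|_{U_j^c})\equiv\sum_la_l\operatorname{wind}(\Phi_j\circ\gamma_j^l,D)\pmod p.$$
So on one of these sets, say $U_j$, the degree $n_j$ is not divisible by $p$.

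Let $U$ consist of the points of $\Phi^{-1}(D)$ represented by points of $U_j$. If $x=(x_j)_j\in\Phi^{-1}(D)$, there is $r>0$ with $B(x_j,r)\subset\Phi_j^{-1}(D)$ for almost all $j$. These balls are connected, so $B(x,r)$ lies in $U$ or is disjoint from it. Thus $U$ is open and closed in $\Phi^{-1}(D)$.

Choose $\chi\in C_c^\infty(D)$ of integral one, and extend $\chi\circ\Phi_j|_{U_j}$ by zero to a function $f_j$. By Section 2.4 the $f_j$ are uniformly Lipschitz. Their limit is the extension of $\chi\circ\Phi|_U$ by zero. Lemma 4.1 yields
$$\deg_T(\Phi|_U)=\lim_\omega\int_{M_j}f_j\,d\Phi_j^1\wedge d\Phi_j^2=\lim_\omega n_j.$$
Hence this degree equals $n_j$ for almost all $j$. ∎

### 4.2 The Weight

*Proof of Theorem 1.1.* Suppose that a prime $p$ divides the weight on a Borel set $E$ with $\|T\|(E)>0$. Put $\mu=\|T\|\llcorner(W\setminus E)$. Since $\mu(E)=0$, the density theorem for Hausdorff measures gives
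$$\mu(B(x,r))=o(r^2)\tag{4.1}$$
for $\mathcal H^2$-almost every $x\in E$, and hence for $\|T\|$-almost every $x\in E$. Let $E_0\subset E$ be the set where (4.1) holds.

By Lemma 2.3 there are $2g+1$ disjoint rectifiable Jordan curves meeting $E_0$ in positive length. Apply Lemma 4.2 to loops converging to them. Let $\gamma$ be one of the curves whose coefficient is not divisible by $p$, parametrized by arc length. By metric differentiability (cf. [Kir94, Theorem 2]) we may assume that $x=\gamma(0)\in E_0$ and
$$d(\gamma(s),\gamma(t))=|s-t|+o(|s|+|t|).$$
For small $r$, the union of the curves meets $B(x,r)$ only in $\gamma((-2r,2r))$. Define
$$\Phi=\big(d(\gamma(-2r),\cdot)-2r,\ \max\{0,r-d(x,\cdot)\}\big),$$
and define $\Phi_j$ in the same way from representatives. On $[-2r,2r]$ the curve $\Phi\circ\gamma$ is $o(r)$-close to the tent of size $r$. The rest of $\gamma$ and the other curves are mapped to the first axis.

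For small $r$, Lemma 4.2 therefore gives a set $U\subset\Phi^{-1}(D_r)\subset B(x,r)$ with $\Phi_\#(T\llcorner U)=n[\![D_r]\!]$ and $p\nmid n$. All multiplicities of $\Phi_\#(T\llcorner(U\cap E))$ are divisible by $p$. So $\Phi_\#(T\llcorner(U\setminus E))$ has non-zero integer multiplicity almost everywhere in $D_r$. Consequently
$$\frac{\pi r^2}{16}\le\operatorname{Lip}(\Phi)^2\mu(U)\le2\mu(B(x,r)),$$
which contradicts (4.1). ∎

### 4.3 Sequences with a Gromov-Hausdorff Limit

**Proposition 4.3.** Let $K\subset Y\subset W$, and suppose that $Y$, with the restricted metric, is a pinched cactoid $\pi\colon C\to Y$. Then $T$ is a fundamental cycle of $Y$.

*Proof.* Orient the surfaces, and write $T=\sum_m\pi_\#T_m$ by Proposition 3.2. Fix $i$ and a prime $p$. It suffices to show $p\nmid n(T_i)$, since this forces $n(T_i)=\pm1$.

Choose $2g+1$ disjoint closed discs $B^l\subset S_i$ avoiding $r_i(P)$, and Jordan curves $J^l$ in their interiors. Apply Lemma 4.2 to loops converging to the curves $\pi(J^l)$. We may assume $p\nmid a_0$.

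Let $D$ be the unit disc. There is a Lipschitz map $S_i\to\mathbb R^2$ which equals $(2,0)$ outside $B^0$ and sends $J^0$ to a loop that avoids $\overline D$ and winds once around it. Its composition with $r_i$ descends to a Lipschitz map $\Phi$ on $Y$. By Lemmas 4.1 and 4.2, $\Phi$ restricts to a patch in $Y$ whose $T$-degree $n$ is not divisible by $p$.

Let $\Psi$ be a collapse of this patch. For $m\ne i$ the map $\Phi\circ\pi$ is constant on $S_m$. Thus $\Psi\circ\pi$ takes at most two values on the connected set $S_m$, and is constant there. Now (2.1) gives $n=n(T_i)\deg(\Psi\circ\pi|_{S_i})$, so $p\nmid n(T_i)$. ∎

*Proof of Theorem 1.2.* Here $W$ is isometric to $Y$. Apply Theorem 2.2 and Proposition 4.3. The statement on the support follows from Section 3.1. ∎

### 4.4 General Sequences

Now assume only that $K$ is compact and non-empty. The space $W$ need not be locally compact. We will find a pinched cactoid between $K$ and $W$.

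A *graph* is a subset homeomorphic to a finite connected 1-complex. We view the elements of $H_1(\Gamma;\mathbb Z/2)$ as unions of edges of the graph $\Gamma$. Those contained in $K$ form a subspace, whose codimension we denote by $\nu(\Gamma)$.

**Lemma 4.4.** Every graph $\Gamma\subset W$ satisfies $\nu(\Gamma)\le2g$.

*Proof.* Otherwise there are $2g+1$ closed edge paths whose classes are independent modulo that subspace. Apply Lemma 4.2 with $p=2$ to loops converging to them. The resulting combination uses some edge $e\not\subset K$ an odd number of times.

Choose a closed arc in the interior of $e$ which avoids $K$. By Tietze's theorem there is a continuous map $\Gamma\cup K\to\mathbb R^2$ which runs once over the tent of size 1 along this arc and sends everything else to the first axis. A close Lipschitz approximation maps $K$ outside $D_1$, and gives the combination an odd winding number around $D_1$. This contradicts Lemmas 4.1 and 4.2. ∎

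**Lemma 4.5.** There is a compact set $Y$ with $K\subset Y\subset W$ such that every component of $W\setminus Y$ has exactly one boundary point.

*Proof.* Choose a graph $\Gamma_0$ maximizing $\nu$. Enlarging a graph does not decrease $\nu$. If an arc $\alpha\not\subset K$ meets a graph $\Gamma$ exactly in its two endpoints, then $\nu(\Gamma\cup\alpha)=\nu(\Gamma)+1$. Hence no such arc exists for a graph $\Gamma\supset\Gamma_0$.

Let $(x_n)$ be dense in $K$. Obtain $\Gamma_n$ from $\Gamma_{n-1}$ by adding a shortest geodesic from $x_n$ to $\Gamma_{n-1}$. The lengths of these geodesics tend to zero because $K$ is compact. So $Y=K\cup\bigcup_n\Gamma_n$ is compact, and $\bigcup_n\Gamma_n$ is dense in it.

A component $V$ of $W\setminus Y$ is open and path connected, and its boundary is a non-empty subset of $Y$. Suppose that it has two boundary points. Follow geodesics from nearby points of $V$ towards them until they first meet $Y$. This yields an arc $\alpha$ with interior in $V$ and distinct endpoints $a,b\in Y$.

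Fix an interior point $z$ of $\alpha$. For large $n$, the distances from $a$ and $b$ to $\Gamma_n$ are less than $d(z,Y)$. Attach $a$ and then $b$ to $\Gamma_n$ by shortest geodesics. The resulting graph $\Gamma$ avoids $z$. The closure of the component of $\alpha\setminus\Gamma$ containing $z$ is then an arc of the excluded kind. ∎

Let $\rho\colon W\to Y$ be the identity on $Y$ and send each component of $W\setminus Y$ to its boundary point. Then
$$d(z,y)=d(z,\rho z)+d(\rho z,y)\qquad\text{for }z\in W,\ y\in Y.\tag{4.2}$$
In particular geodesics between points of $Y$ stay in $Y$.

**Proposition 4.6.** The space $Y$ is a Gromov-Hausdorff limit of orientable length surfaces of genus at most $g$.

*Proof.* Fix $\varepsilon>0$ and a finite $\varepsilon$-net $Q\subset Y$, represented by sets $Q_j\subset M_j$. Put $h=d(\cdot,Q)$ and $h_j=d(\cdot,Q_j)$. Approximating geodesics of $Y$ by broken geodesics, we obtain for almost all $j$:

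(a) The representatives of any $q,q'\in Q$ are joined in $\{h_j<2\varepsilon\}$ by a path of length at most $d(q,q')+\varepsilon$.

We claim that for almost all $j$ we also have:

(b) If a path in $\{4\varepsilon\le h_j\le11\varepsilon\}$ has both endpoints in $\{h_j=4\varepsilon\}$, then the endpoints have distance at most $9\varepsilon$.

Suppose instead that paths $c_j$ violate (b) for almost all $j$. Let $a,b\in W$ be the limits of their endpoints. Both lie within $4\varepsilon$ of $Y$, so $\rho a\ne\rho b$. By (4.2), the function $f=d(\rho a,\cdot)-d(\rho b,\cdot)$ satisfies $f=f\circ\rho$ and $f(a)<f(b)$. Apply the intermediate value theorem to the corresponding functions on $c_j$. This gives points $z_j^0,\dots,z_j^{2g+1}\in c_j$ whose limits $z^l$ have distinct values of $f$. Hence the $z^l$ lie in distinct components of $W\setminus Y$.

Let $\tau_j^l$ be a shortest geodesic from $z_j^l$ to $Q_j$. Along it, $h_j$ decreases with unit speed. For $l\le2g$, form a loop from $\tau_j^l$, $\tau_j^{2g+1}$, a part of $c_j$ and a path as in (a). Apply Lemma 4.2 with $p=2$, and pick $l$ with $a_l$ odd. Let $x_j\in\tau_j^l$ be the point with $h_j(x_j)=3\varepsilon$, and let $x$ be its limit.

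The ball $B(x_j,\varepsilon/2)$ avoids $c_j$ and the paths from (a). For almost all $j$ it also avoids every $\tau_j^m$ with $m\ne l$. Otherwise $z^l$ and $z^m$ would be joined, through $x$, by a path in $\{h\ge5\varepsilon/2\}\subset W\setminus Y$. Consequently
$$\Phi_j=\big(h_j-3\varepsilon,\ \max\{0,\varepsilon/2-d(x_j,\cdot)\}\big)$$
runs once over the tent of size $\varepsilon/2$ along $\tau_j^l$, and sends all other parts of the loops to the first axis. By Lemma 4.2, $K$ meets $B(x,\varepsilon/2)$. This is impossible, since $h(x)=3\varepsilon$ and $h\le\varepsilon$ on $K$. So (b) holds.

Fix $j$ such that (a) and (b) hold and the distances in $Q_j$ are $\varepsilon$-close to those in $Q$. The set $\{h_j\le10\varepsilon\}$ is connected by (a). Cover it by the interiors of finitely many closed convex balls centered in it, of radius at most $\varepsilon$ and in general position. Their union $N$ is a compact connected subsurface of $M_j$, and its possibly empty boundary lies in $\{h_j>10\varepsilon\}$.

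Give $N$ its length metric and collapse each boundary circle to a point. The result is an orientable length surface $(N',d')$ of genus at most $g$, in which $Q_j$ is an $11\varepsilon$-net. By (a), the $d'$-distances in $Q_j$ exceed those in $Q$ by at most $\varepsilon$.

For the opposite bound, note that $d'$ is computed by paths in $N$ in which finitely many boundary arcs are not counted. Consider such a path between points of $Q_j$. Each of its excursions into $\{h_j>4\varepsilon\}$ which reaches $\partial N$ has counted length at least $12\varepsilon$. By (b), it can be replaced by a geodesic of $M_j$ of length at most $9\varepsilon$. Thus $d'\ge d_{M_j}$ on $Q_j$. Altogether $d_{GH}(N',Y)\le13\varepsilon$. ∎

Theorem 2.2 and Propositions 2.1, 4.3 and 4.6 now give one direction of the Main Theorem:

**Theorem 4.7.** Let $(X,d,T)$ be a non-zero precompact intrinsic flat limit of Riemannian surfaces of genus at most $g$. Then $X$ embeds isometrically into a pinched cactoid of genus at most $g$ so that $T$ becomes a fundamental cycle.

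## 5 Approximation of Fundamental Cycles

We first treat one oriented length surface $S$ with a fundamental cycle $T$. As in [NR23], we keep a fine graph in $S$ and replace its faces. We fill them with hemispheres, as in [Gro83], and control the area by a version of Besicovitch's inequality.

A *face* is the interior $F$ of a closed topological disc with rectifiable boundary. Its *perimeter* $\ell_F$ is the length of that boundary. A *crosscut* is an arc with endpoints in $\partial F$ and interior in $F$.

**Lemma 5.1.** Let $F\subset S$ be a face of perimeter $\ell$ with $\ell^2>64\|T\|(F)$. Then a crosscut of length less than $\ell/8$ divides $F$ into two faces whose perimeters satisfy
$$\ell_1,\ell_2\le\tfrac78\ell,\qquad\ell_1^2+\ell_2^2\le\tfrac{29}{32}\ell^2.$$

*Proof.* Divide $\partial F$ into consecutive closed arcs $A_1,\dots,A_4$ of equal length, and put $s=\ell/8$. Any crosscut of length less than $s$ between opposite arcs gives the estimates, because $(7/8)^2+(3/8)^2=29/32$. Suppose that there is none.

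For $x\in F$, take the infimal length of paths from $A_1$ to $x$ which lie in $F$ apart from their initial point. Let $u(x)$ be the minimum of this number and $s$. Define $v$ in the same way from $A_2$. Both functions are locally 1-Lipschitz, and $\Phi=(u,v)$ maps $F$ to $[0,s]^2$.

Let $E_1,\dots,E_4$ be the sides $u=0$, $v=0$, $u=s$, $v=s$ of this square. If $x$ has a nearest boundary point in $A_m$, at distance $\delta$, then $\Phi(x)$ lies within $\delta$ of $E_m$. For $m=1,2$ this follows from the definition. For $m=3,4$ it follows from the absence of short crosscuts.

Let $D$ be a smaller concentric open square. By the last observation, $U=\Phi^{-1}(D)$ has compact closure in $F$, so $\Phi|_U$ is a patch. Take a Jordan curve $c$ in $F$ which encloses $U$ and is uniformly close to $\partial F$. Compare $\Phi\circ c$ with a parametrization of the boundary of the square in which $A_m$ corresponds to $E_m$. At every time the two loops are close to a common side. Hence they are homotopic outside $D$, and the patch has degree $\pm1$.

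By (2.1) its $T$-degree is $\pm1$ too. As $u$ and $v$ are locally 1-Lipschitz,
$$\operatorname{area}(D)=|T(1_U,u,v)|\le\|T\|(F).$$
Letting $D$ exhaust the square gives $\ell^2\le64\|T\|(F)$, a contradiction. ∎

**Proposition 5.2.** There are Riemannian surfaces $N_n$ homeomorphic to $S$ with $\limsup\operatorname{area}(N_n)\le\frac{32}{\pi}\mathbf M(T)$ such that, after isometric embedding into a separable Banach space, $N_n\to S$ in the Hausdorff distance and $[\![N_n]\!]\to T$ in the flat distance.

*Proof.* Fix $\varepsilon>0$. By [CR22, Theorem 1.1], $S$ is a finite union of non-overlapping closed discs of diameter at most $\varepsilon/3$, each bounded by three geodesics. Their boundaries form a graph. Indeed, near a point lying in only two discs the two boundaries coincide. Also, three discs share only finitely many points, since $K_{3,n}$ embeds in $S$ only for bounded $n$. Let $Q$ be the set of corners of the discs.

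We successively add a geodesic between each pair of points of $Q$. When the new geodesic first meets one of the finitely many geodesics already present, we reroute it along that geodesic up to their last common point, and continue in this way. It then consists of finitely many crosscuts and arcs of the old graph. A geodesic crosscut is no longer than either boundary arc between its endpoints, so it does not increase perimeters. We obtain a graph $\Gamma_0$ whose faces have perimeter at most $\varepsilon$. Its length metric agrees with $d$ on $Q$, and $Q$ is an $\varepsilon$-net for this metric.

Now proceed in rounds. In each round, divide every face with $\ell_F^2>64\|T\|(F)$ by Lemma 5.1. The sum of $\ell_F^2$ over such faces shrinks at least by the factor $29/32$ per round. After finitely many rounds we reach a graph $\Gamma$ with
$$\sum_F\ell_F^2\le64\,\mathbf M(T)+\varepsilon.$$
Crosscuts of round $m\ge0$ have length at most $\frac\varepsilon8(\frac78)^m$, and these bounds sum to $\varepsilon$. So $Q$ is a $2\varepsilon$-net for the length metric of $\Gamma$.

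Replace each face $F$ by a round hemisphere with equator of length $\ell_F$, attached by arc length. Hemispheres create no shortcuts between their boundary points. The new surface is therefore homeomorphic to $S$ and contains $(Q,d)$ isometrically as a $3\varepsilon$-net. Its area is
$$\sum_F\frac{\ell_F^2}{2\pi}\le\frac{32}\pi\mathbf M(T)+\varepsilon.$$
Smoothing its finitely many cone points changes area and distances arbitrarily little.

Letting $\varepsilon\to0$ gives Riemannian surfaces which converge to $S$ and satisfy the area bound. By Propositions 2.1 and 4.3, a subsequence of their currents converges to a cycle which is fundamental for some orientation of $S$. This cycle is $\pm T$ by Lemma 3.1. We reverse the orientations if necessary. ∎

Next let $C$ be a geodesic generalized cactoid. Call a subset *elementary* if, with the restricted metric, it is an iterated metric wedge sum of finitely many of the $S_i$ and finitely many possibly degenerate segments. We need an exhaustion by such subsets. A related approximation by wedge sums appears in [Dot22, Section 3.3].

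**Lemma 5.3.** Any finite collection of points and surfaces $S_i$ of $C$ is contained in an elementary subset.

*Proof.* A point is elementary. We show how to enlarge an elementary set $A$.

First suppose that $S_i$ meets $A$ but is not one of its summands. Then $A\cap S_i$ is a finite tree made of parts of the segments of $A$, and $r_i(A)=A\cap S_i$. Every path from $x\in A$ to $S_i$ passes through $r_i(x)$. Hence $A\cup S_i$ is geodesic in the restricted metric. It arises from $A$ by replacing that tree with $S_i$, so it is elementary.

It remains to add a point $x\notin A$. Let $\sigma$ be a shortest geodesic from $x$ to $A$, ending at $y$. If every path from $\sigma\setminus\{y\}$ to $A\setminus\{y\}$ passes through $y$, then $A\cup\sigma$ is elementary.

Otherwise a terminal segment of $\sigma$ lies on a Jordan curve, and hence in some $S_i$. The set $A\cup S_i$ is elementary, so we may assume $x\notin S_i$. The geodesic $\sigma$ enters $S_i$ at $r_i(x)$, and $r_i(x)\notin A$. Since $r_i(A)\subset A$, the component of $C\setminus S_i$ containing $x$ avoids $A$. Adding the part of $\sigma$ between $x$ and $r_i(x)$ to $A\cup S_i$ therefore gives an elementary set. ∎

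As $32/\pi<11$, the following result completes the proof of the Main Theorem:

**Theorem 5.4.** Let $T=\sum_i\pi_\#T_i$ be a fundamental cycle of a pinched cactoid $Y$ of genus at most $g$. Then there are Riemannian surfaces $M_n$ of genus $g$ with
$$\limsup_{n\to\infty}\operatorname{area}(M_n)\le\frac{32}\pi\mathbf M(T)$$
which converge to $Y$ in the Gromov-Hausdorff sense and to the integral current space of $T$ in the intrinsic flat sense.

*Proof.* By Lemma 5.3 there are elementary sets $C_m$ containing $P$, the first $m$ surfaces and a $1/m$-net of $C$. The quotient metric is computed by chains through $P$, so the quotient of $C_m$ is isometric to $\pi(C_m)\subset Y$. These sets Hausdorff converge to $Y$, and the corresponding partial sums of $T$ converge to $T$ in mass. By a diagonal argument we may assume that $C$ is elementary.

Then $Y$ arises from finitely many surfaces and segments by finitely many wedge sums and $k$ further identifications. Mark the points involved, and at least one point in each piece. Replace each $S_i$ by surfaces $N_{i,n}$ from Proposition 5.2, with marked points converging to those of $S_i$. Replace each segment by thin Riemannian spheres which converge to it and have area tending to zero.

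Realize every wedge sum and every identification by a small tube, attached near the marked points and compatible with the orientations. This gives a Riemannian surface of genus $k+\sum_i\operatorname{genus}(S_i)$. Add small handles near a marked point to reach genus $g$, and call the result $M_n$. If the tubes and handles shrink fast enough, then $M_n\to Y$ and the area bound holds.

Embed this convergence as in Proposition 2.1, compatibly with the convergence of the pieces. By Proposition 4.3 and Lemma 3.1, a subsequence of $[\![M_n]\!]$ converges in the flat distance to $T^*=\sum_i\epsilon_i\pi_\#T_i$ for some signs $\epsilon_i$. It remains to show that $\epsilon_i=1$.

Choose a Lipschitz map $\Psi\colon S_i\to\mathbb S^2$ of degree one which equals a constant $c$ near all marked points. Extend it to a Lipschitz map on a neighborhood of $S_i$ in the Banach space of Proposition 5.2, still equal to $c$ near the marked points. Since $[\![N_{i,n}]\!]\to T_i$, its restriction to $N_{i,n}$ has degree one for large $n$.

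Extending these restrictions by $c$ gives uniformly Lipschitz maps $M_n\to\mathbb S^2$ of degree one. They converge to the map $\overline\Psi\colon Y\to\mathbb S^2$ with $\overline\Psi\circ\pi=\Psi\circ r_i$. Lemma 4.1, applied to the pull-back of the area form, gives
$$[\![\mathbb S^2]\!]=\overline\Psi_\#T^*=\epsilon_i\Psi_\#T_i=\epsilon_i[\![\mathbb S^2]\!].$$
Thus $T^*=T$. ∎

*Proof of Corollary 1.3.* A limit of Riemannian surfaces of genus $g$ is a pinched cactoid of genus at most $g$ by Theorem 2.2. If the areas are bounded, it has a fundamental cycle by Propositions 2.1 and 4.3. The converse is Theorem 5.4. ∎
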